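\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\SS{{\mathfrak S}}
\def\Alt{{\mathfrak A}}
\def\inv{\mathrm{inv}}
\def\sgn{\mathrm{sgn}}
\def\SYT{\mathrm{SYT}}
\def\disc{\operatorname{disc}}
\def\lcm{\operatorname{lcm}}

\begin{document}

\title{Counting $t$-wise uniform sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of permutations of $n$ letters is $t$-wise uniform if it acts on $t$-tuples of distinct letters with the same statistics as the symmetric group. Kuperberg, Lovett, and Peled proved that small sets of this kind exist, and left open the problem of counting them. We solve this problem in the range of sizes covered by their method. Every multiple of $n(n-1)\cdots(n-t+1)$ in that range occurs as a size, and we give an asymptotic formula for the number of sets of each size, whose constant is a product over standard Young tableaux. The result extends to the $\lambda$-transitive sets of Martin and Sagan. We also solve the problem for the alternating group when $n$ is large in terms of $t$. There we find all divisibility obstructions; the parity obstruction of M\"uller and Nagy is the first of them.
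\end{abstract}

\maketitle

\section{Introduction}

A nonempty subset $Y$ of the symmetric group $\SS_n$ is \emph{$t$-wise uniform} if, for any two $t$-tuples of distinct elements of $[n]=\{1,\ldots,n\}$, exactly $|Y|/(n)_t$ elements of $Y$ carry the first tuple to the second. Here $(n)_t:=n(n-1)\cdots(n-t+1)$. The sets of size $(n)_t$ are the sharply $t$-transitive sets; for $t=2$ they exist precisely when there is a projective plane of order $n$. Kuperberg, Lovett, and Peled~\cite{KLP} proved that $t$-wise uniform sets of size at most $(cn)^{ct}$ always exist, where $c$ is an absolute constant. Their method also applies to orthogonal arrays and block designs, and for these two structures they found the admissible sizes and an asymptotic formula for the number of structures of each size. They left the enumeration of $t$-wise uniform sets open, since it depends on two invariants of a lattice of functions on $\SS_n$ which they did not determine. In this paper we compute these invariants for the symmetric and the alternating groups.

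For $\SS_n$ it costs nothing to work more generally. Let $\lambda$ be a partition of $n$. Following Martin and Sagan~\cite{MS}, call a nonempty set $Y\subseteq\SS_n$ \emph{$\lambda$-transitive} if the number of elements of $Y$ carrying one tabloid of shape $\lambda$ to another does not depend on the two tabloids. The $t$-wise uniform sets are those for $\lambda=(n-t,1^t)$.

For a partition $\mu$ of $n$, let $f^\mu$ be the cardinality of the set $\SYT(\mu)$ of standard Young tableaux of shape $\mu$, and let $\mu!:=\mu_1!\mu_2!\cdots$. An \emph{inversion} of $T\in\SYT(\mu)$ is a pair $i<j$ such that $i$ lies in a strictly lower row than $j$. Let $c_T(i)$ be the column index of $i$ minus its row index, and put
\[
w(T):=\prod_{(i,j)\text{ an inversion of }T}\left(1-\frac1{(c_T(j)-c_T(i))^2}\right).
\]
With $\trianglerighteq$ denoting the dominance order, define
\[
d_\lambda:=\sum_{\mu\trianglerighteq\lambda}(f^\mu)^2,\qquad
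c_\lambda:=\lcm\left\{\frac{n!}{\mu!}:\mu\trianglerighteq\lambda\right\},
\]
\begin{equation}\label{eq:D}
D_\lambda:=\prod_{\mu\trianglerighteq\lambda}\ \prod_{T\in\SYT(\mu)}
\left(\frac{f^\mu\,(\mu!)^2}{n!}\,w(T)^2\right)^{f^\mu}.
\end{equation}

\begin{theorem}\label{thm:S}
There is an absolute constant $C$ with the following property. Let $\lambda\vdash n$, $t=n-\lambda_1$, and $d=d_\lambda$. Suppose that the integer $N$ satisfies
\[
N^*:=\min(N,n!-N)\geq C\,((t+2)!)^2\,d^6\log^6\bigl(2(t+2)!\,d\bigr).
\]
Then $\SS_n$ has a $\lambda$-transitive subset of size $N$ if and only if $c_\lambda$ divides $N$. In that case the number of such subsets is
\[
\frac{1+\varepsilon}{\sqrt{D_\lambda}\;(2\pi p(1-p))^{d/2}\;p^N(1-p)^{n!-N}},
\]
where $p=N/n!$ and $|\varepsilon|\leq Cd^3(\log 2d)^{3/2}/\sqrt{N^*}$.
\end{theorem}

When $\lambda=(n-t,1^t)$ we write $d_t$ and $D_t$ for $d_\lambda$ and $D_\lambda$. In this case $\mu\trianglerighteq\lambda$ means $\mu_1\geq n-t$, so $c_\lambda=(n)_t$, and $d_t\leq n^{2t}$. Thus, for a suitable absolute constant $c$, every multiple of $(n)_t$ between $(cn)^{ct}$ and $n!-(cn)^{ct}$ is the size of a $t$-wise uniform set, and Theorem~\ref{thm:S} counts these sets.

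The alternating group $\Alt_n$ behaves differently. M\"uller and Nagy~\cite{MN} showed, by counting inversions, that it contains no sharply $2$-transitive set when $n\equiv2,3\pmod 4$. We show that their argument is the first member of a family of obstructions, and that there are no others. Define rational numbers $b_j(m)$ by
\begin{equation}\label{eq:b}
\sum_{j\geq0}b_j(m)\,u^j=\prod_{i=1}^m\frac{1+q+\cdots+q^{i-1}}{i},\qquad q=(1+u)^{1/2}.
\end{equation}
Let $a(n,t)$ be the least common denominator of the numbers
\[
(n-t+2j)_{2j}\cdot b_j(n-t+2j),\qquad 0\leq j\leq t/2.
\]

\begin{theorem}\label{thm:A}
(i) If $1\leq t<n$, then the size of every $t$-wise uniform set contained in $\Alt_n$ is a multiple of $a(n,t)\,(n)_t$.

\noindent(ii) There is an absolute constant $C$, and for every $t\geq1$ an integer $n_0(t)$, with the following property. Let $n\geq n_0(t)$ and $d=d_t$, and let $N$ be a multiple of $a(n,t)\,(n)_t$ with
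\[
N^*:=\min(N,n!/2-N)\geq C\,((t+2)!)^4\,d^6\log^6\bigl(2((t+2)!)^2d\bigr).
\]
Then $\Alt_n$ contains $t$-wise uniform sets of size $N$, and their number is
\[
\frac{2^{e}\,(1+\varepsilon)}{\sqrt{D_t}\;(\pi p(1-p))^{d/2}\;p^N(1-p)^{n!/2-N}},
\qquad e=\sum_{1\leq j\leq t/2}d_{t-2j},
\]
where $p=2N/n!$ and $|\varepsilon|\leq Cd^3(\log 2d)^{3/2}/\sqrt{N^*}$.
\end{theorem}

The factor $a(n,t)$ is $1$ or $2$ for $t\leq3$, but is unbounded as $t$ grows (Corollary~\ref{cor:a}). Our proof gives no explicit value for $n_0(t)$. Neither theorem asserts existence below the stated thresholds.

The analytic part of both theorems is the local limit theorem of~\cite{KLP}, which we quote; our contribution is the arithmetic part. The necessity of $c_\lambda\mid N$ follows from work of Martin and Sagan~\cite{MS}. For $\SS_n$ we use Murphy's basis~\cite{Murphy} to reduce the problem to Gram determinants of Specht modules, which were first computed by James and Murphy~\cite{JM}. For hook shapes, closely related integrality statements and other bases appear in work of Bowman, Doty, and Martin~\cite{BDM} and of Rhoades~\cite{Rhoades}, and integer solutions of the equations for $t=2$ were studied in~\cite{MN}. For $\Alt_n$ the main step is Theorem~\ref{thm:lattice}, which describes all functions of bounded degree that take integer values on even permutations.

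Section~\ref{sec:KLP} states the theorem of Kuperberg, Lovett, and Peled in terms of lattices, and Section~\ref{sec:rep} collects the facts we need about representations of $\SS_n$. Theorems~\ref{thm:S} and~\ref{thm:A} are proved in Sections~\ref{sec:S} and~\ref{sec:A}. Section~\ref{sec:Q} lists some remaining questions.

\section{Uniform subsets and lattices}\label{sec:KLP}

Let $B$ be a finite set. Give $\QQ^B$ the inner product $\langle f,g\rangle=\sum_{b\in B}f(b)g(b)$, and write $\EE f$ for the average of $f$ over $B$. Given a subspace $V\subseteq\QQ^B$, call a nonempty set $Y\subseteq B$ \emph{$V$-uniform} if
\[
\sum_{y\in Y}f(y)=|Y|\cdot\EE f\qquad\text{for all }f\in V.
\]
Consider the lattice $\Lambda=V\cap\ZZ^B$. Its \emph{discriminant} $\disc\Lambda$ is the determinant of the Gram matrix of any $\ZZ$-basis. The \emph{divisibility constant} $c(V)$ is the least positive integer $N$ such that $N\cdot\EE f\in\ZZ$ for all $f\in\Lambda$. Clearly $c(V)$ divides the size of every $V$-uniform set.

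\begin{theorem}[Kuperberg--Lovett--Peled {\cite[Theorems 2.4 and 2.5]{KLP}}]\label{thm:KLP}
There is an absolute constant $C$ with the following property. Let $V\subseteq\QQ^B$ have dimension $d$, let $K$ be a positive integer, and assume that
\begin{itemize}
\item $V$ contains the constants and is spanned by $\{0,1\}$-valued functions,
\item $V$ is invariant under a transitive group of permutations of $B$,
\item $V^\perp$ is spanned by integer vectors of $\ell_1$-norm at most $K$.
\end{itemize}
Let $N$ be a multiple of $c(V)$ with $N^*:=\min(N,|B|-N)\geq CK^2d^6\log^6(2Kd)$. Then $V$-uniform sets of size $N$ exist, and their number is
\[
\frac{1+\varepsilon}{\sqrt{\disc\Lambda}\;(2\pi p(1-p))^{d/2}\;p^N(1-p)^{|B|-N}},
\]
where $p=N/|B|$ and $|\varepsilon|\leq Cd^3(\log 2d)^{3/2}/\sqrt{N^*}$.
\end{theorem}

\begin{remark}
The statement in~\cite{KLP} uses a $|B|\times d$ matrix $\phi$ whose columns form a basis of $V$, and the lattice $\mathcal L$ generated by its rows. The divisibility condition there is that $N$ times the average row lies in $\mathcal L$, and the constant in the formula is $\det\mathcal L/\sqrt{\det(\phi^{\mathsf T}\phi)}$. Take the columns to be a $\ZZ$-basis of $\Lambda$. Since $\Lambda$ is a direct summand of $\ZZ^B$, we get $\mathcal L=\ZZ^d$, which gives the form above.
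\end{remark}

\section{Representations of the symmetric groups}\label{sec:rep}

We refer to James~\cite{James} and Mathas~\cite{Mathas} for the material in this section. Functions on $\SS_n$ are identified with elements of the group algebra.

\subsection{Permutation modules}
For $\mu\vdash n$ let $S^\mu$ be the corresponding irreducible real representation, and let $I_\mu\subseteq\QQ\SS_n$ be the corresponding minimal two-sided ideal. The ideals $I_\mu$ are mutually orthogonal, and $\RR\otimes I_\mu$ is the space of matrix coefficients of $S^\mu$. For an invariant inner product on $S^\mu$, Schur's relations read
\begin{equation}\label{eq:Schur}
\sum_{g\in\SS_n}\langle gx,y\rangle\langle gx',y'\rangle=\frac{n!}{f^\mu}\langle x,x'\rangle\langle y,y'\rangle.
\end{equation}

The \emph{tabloid} $\{T\}$ of a tableau $T$ is the sequence of its row sets. Let $M^\mu$ be the real permutation module with the $n!/\mu!$ tabloids of shape $\mu$ as an orthonormal basis. By Young's rule, $S^\nu$ occurs in $M^\mu$ if and only if $\nu\trianglerighteq\mu$, and $S^\mu$ occurs once. Hence the indicator functions of the sets $\{g:g\{T\}=\{S\}\}$, for all tabloids $\{S\},\{T\}$ of shape $\lambda$, span
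\[
V_\lambda:=\bigoplus_{\mu\trianglerighteq\lambda}I_\mu.
\]
This space has dimension $d_\lambda$, and a set is $\lambda$-transitive if and only if it is $V_\lambda$-uniform. Twisting Young's rule by the sign character shows that the signed sum $y_\mu$ over the column group of a tableau of shape $\mu$ generates the two-sided ideal $\bigoplus_{\nu\trianglelefteq\mu}I_\nu$.

\subsection{Two bases}
For $S,T\in\SYT(\mu)$ define a function on $\SS_n$ by
\[
m_{ST}(g):=\langle g\{T\},\{S\}\rangle\in\{0,1\}.
\]

\begin{theorem}[Murphy \cite{Murphy}; see also {\cite[Chapter 3]{Mathas}}]\label{thm:Murphy}
The functions $m_{ST}$, for all $\mu\vdash n$ and all $S,T\in\SYT(\mu)$, form a $\ZZ$-basis of $\ZZ\SS_n$.
\end{theorem}

The module $S^\mu$ has \emph{Young's orthonormal basis} $\{v_T:T\in\SYT(\mu)\}$, on which the transposition $s_i=(i,i+1)$ acts by
\begin{equation}\label{eq:Young}
s_iv_T=\frac1r\,v_T+\sqrt{1-\frac1{r^2}}\;v_{s_iT},\qquad r=c_T(i+1)-c_T(i).
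\end{equation}
If $s_iT$ is not standard, then $r=\pm1$ and the second term is absent.

\section{Transitive sets in the symmetric groups}\label{sec:S}

In this section we compute the divisibility constant of $V_\lambda$ and the discriminant of $\Lambda_\lambda:=V_\lambda\cap\ZZ\SS_n$.

\begin{lemma}\label{lem:basis}
The functions $m_{ST}$ whose shape dominates $\lambda$ form a $\ZZ$-basis of $\Lambda_\lambda$. Consequently $c(V_\lambda)=c_\lambda$.
\end{lemma}

\begin{proof}
These $d_\lambda$ functions lie in $V_\lambda$. By Theorem~\ref{thm:Murphy} they form a basis of a direct summand of $\ZZ\SS_n$, which must then be $\Lambda_\lambda$. If $S$ and $T$ have shape $\mu$, then $\EE\, m_{ST}=\mu!/n!$. This gives the second assertion.
\end{proof}

Let $P$ be the orthogonal projection of $M^\mu$ onto its unique copy of $S^\mu$. Let $G_\mu$ be the Gram matrix of the vectors $u_T:=P\{T\}$ for $T\in\SYT(\mu)$. The next lemma is a form of the determinant formula of James and Murphy~\cite{JM}; we include the usual triangularity proof.

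\begin{lemma}\label{lem:gram}
We have $\displaystyle\det G_\mu=\prod_{T\in\SYT(\mu)}\frac{f^\mu\mu!}{n!}\,w(T)$.
\end{lemma}

\begin{proof}
It suffices to show that $u_T$ equals $a_Tv_T$ plus a combination of vectors $v_U$ with $U$ having fewer inversions than $T$, where $a_T^2=f^\mu\mu!\,w(T)/n!$. We use induction on the number of inversions.

The only tableau without inversions is the tableau $T_0$ filled row by row. The vectors in $S^\mu$ fixed by its row group form a line, which contains both $u_{T_0}$ and $v_{T_0}$. All diagonal entries of $P$ in the tabloid basis are equal, and $P$ has trace $f^\mu$. Hence $\langle u_{T_0},u_{T_0}\rangle=f^\mu\mu!/n!$, as required.

If $T\neq T_0$, then some $i$ lies in a strictly lower row of $T$ than $i+1$, and $T'=s_iT$ is standard. Viewed as pairs of boxes, the inversions of $T$ are those of $T'$ together with the pair occupied by $i$ and $i+1$. Thus $w(T)=(1-r^{-2})\,w(T')$ with $r=c_T(i+1)-c_T(i)$. We have $u_T=s_iu_{T'}$, and $s_i$ changes the number of inversions of any tableau by at most one. The claim for $T$ now follows from (\ref{eq:Young}).
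\end{proof}

\begin{proposition}\label{prop:disc}
The discriminant of $\Lambda_\lambda$ is $D_\lambda$.
\end{proposition}

\begin{proof}
For $S,T\in\SYT(\mu)$ put $m'_{ST}(g):=\langle gu_T,u_S\rangle$. The difference $m_{ST}-m'_{ST}$ is a matrix coefficient of the orthogonal complement of $S^\mu$ in $M^\mu$. By Young's rule and Lemma~\ref{lem:basis}, it is a real combination of Murphy basis elements whose shapes strictly dominate $\mu$. So replacing every $m_{ST}$ by $m'_{ST}$ is a unitriangular change of basis in $\RR\otimes V_\lambda$, and it preserves the Gram determinant.

The functions $m'_{ST}$ of different shapes are orthogonal. By (\ref{eq:Schur}), those of shape $\mu$ have Gram matrix $(n!/f^\mu)\,G_\mu\otimes G_\mu$. Therefore
\begin{equation}\label{eq:disc}
\disc\Lambda_\lambda=\prod_{\mu\trianglerighteq\lambda}\left(\frac{n!}{f^\mu}\right)^{(f^\mu)^2}(\det G_\mu)^{2f^\mu}.
\end{equation}
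Substituting Lemma~\ref{lem:gram} gives (\ref{eq:D}).
\end{proof}

For hook shapes, antisymmetrizers are used in the following way in~\cite{KLP}.

\begin{lemma}\label{lem:perp}
If $t=n-\lambda_1$, then $V_\lambda^\perp$ is spanned by integer vectors of $\ell_1$-norm at most $(t+2)!$.
\end{lemma}

\begin{proof}
The space $V_\lambda^\perp$ is the sum of the ideals $I_\nu$ for which $\nu$ does not dominate $\lambda$. Fix such a $\nu$. If $\nu_1\geq\lambda_1-1$, let $\mu=\nu$. Otherwise obtain $\mu$ from $\nu$ by repeatedly moving a box from the last row to the first until $\mu_1=\lambda_1-1$. In either case $\mu$ dominates $\nu$ but not $\lambda$, and $\mu_1\geq n-t-1$. Hence the span of the vectors $gy_\mu h$, for $g,h\in\SS_n$, contains $I_\nu$ and lies in $V_\lambda^\perp$. Let $\mu'$ be the conjugate of $\mu$. Since $a!\,b!\leq(a+b-1)!$ for $a,b\geq1$, these vectors have $\ell_1$-norm
\[
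\prod_{i=1}^{\mu_1}\mu'_i!\leq(n-\mu_1+1)!\leq(t+2)!.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
The space $V_\lambda$ contains the constants, is spanned by indicator functions, and is invariant under left translation. By Lemma~\ref{lem:perp}, Theorem~\ref{thm:KLP} applies with $B=\SS_n$ and $K=(t+2)!$. Lemma~\ref{lem:basis} and Proposition~\ref{prop:disc} supply the two invariants.
\end{proof}

\begin{remark}
The standard polytabloids pair unitriangularly with the standard tabloids, so $1/\det G_\mu$ is the Gram determinant of the standard polytabloids. For $\mu=(n-1,1)$, $(n-2,2)$, and $(n-2,1,1)$ it equals
\[
n,\qquad \tfrac12(n-1)(n-2)^{n-1},\qquad 2^{\binom{n-1}2}n^{n-2},
\]
respectively. Hence (\ref{eq:disc}) gives closed forms for $D_1$ and $D_2$; for instance
\[
D_1=n!\,\bigl(n\,(n-2)!\bigr)^{(n-1)^2}\,n^{-2(n-1)}.
\]
For $n=4$ the shapes $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1^4)$ contribute $24$, $2^{15}$, $1$, $2^{-15}$, $1/24$ to (\ref{eq:D}). The product is $1$, the discriminant of $\ZZ\SS_4$.
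\end{remark}

\section{Uniform sets in the alternating groups}\label{sec:A}

Given an injection $\alpha$ from a subset $X\subseteq[n]$ to $[n]$, let $1_\alpha$ be the indicator function of the permutations extending $\alpha$, and write $|\alpha|:=|X|$. Let $V_k$ be the span of the $1_\alpha$ with $|\alpha|\leq k$, let $\Lambda_k:=V_k\cap\ZZ\SS_n$, and set $V_{-1}=0$. Under pointwise multiplication $V_kV_l\subseteq V_{k+l}$. For $0\leq k<n$ we have $V_k=V_{(n-k,1^k)}$. A function $m_{ST}$ whose shape has first part at least $n-k$ is a sum of functions $1_\alpha$ with $|\alpha|=k$, so these functions generate $\Lambda_k$ by Lemma~\ref{lem:basis}.

Suppose that $n\geq2t+2$. Then no partition of $n$ has both its first row and its first column of length at least $n-t$, so $V_t$ is orthogonal to $\sgn\cdot V_t$. It follows that
\begin{equation}\label{eq:half}
\sum_{g\text{ even}}f(g)f'(g)=\sum_{g\text{ odd}}f(g)f'(g)=\tfrac12\langle f,f'\rangle\qquad\text{for all }f,f'\in V_t.
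\end{equation}
In particular, restriction to either coset of $\Alt_n$ is injective on $V_t$ and preserves averages. The lattice to be understood is therefore
\[
\Lambda_t^+:=\{f\in V_t: f(g)\in\ZZ\text{ for all even }g\}.
\]
We define $\Lambda_t^-$ in the same way using odd permutations.

\subsection{Integer-valued functions on $\Alt_n$}
The inversion number $\inv$ of a permutation is a function in $\Lambda_2$. Put
\[
\beta_j:=\binom{\inv/2}{j},\qquad \beta^-_j:=\binom{(\inv-1)/2}{j}.
\]
These functions lie in $V_{2j}$, and they take integer values on even and on odd permutations, respectively. Hence
\[
L_t:=\sum_{0\leq j\leq t/2}\beta_j\,\Lambda_{t-2j}
\]
satisfies $\Lambda_t\subseteq L_t\subseteq\Lambda_t^+$.

\begin{theorem}\label{thm:lattice}
For every $t\geq0$ there is an integer $n_0(t)\geq2t+2$ such that, for all $n\geq n_0(t)$,
\[
\Lambda_t^+=L_t\qquad\text{and}\qquad[\Lambda_t^+:\Lambda_t]=2^e,\quad e=\sum_{1\leq j\leq t/2}d_{t-2j}.
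\]
\end{theorem}

The proof takes place on the dual side. For $x\in\ZZ\SS_n$ write $x=x_++x_-$, with $x_+$ supported on even permutations and $x_-$ on odd ones. Define
\[
F^k:=\ZZ\SS_n\cap V_{k-1}^\perp,\qquad O^k:=\{x\in F^k:x_+=0\}.
\]
Products of elements of these groups are taken in the group ring. For $X\subseteq[n]$ let $\SS_X$ be the subgroup fixing every letter outside $X$. We need four lemmas.

\begin{lemma}\label{lem:translate}
Let $\sigma,\tau\in\SS_n$, and write $\tilde f(g):=f(\sigma g\tau)$. If $\sigma\tau$ is even, then
\[
\tilde\beta_j\in\beta_j+\sum_{i<j}\beta_i\,\Lambda_{2(j-i)}.
\]
If $\sigma\tau$ is odd, the same holds with $\beta^-$ in place of $\beta$ on the right-hand side.
\end{lemma}

\begin{proof}
Let $y=\inv/2$ in the even case and $y=(\inv-1)/2$ in the odd case. The function $h=\widetilde{\inv}/2-y$ is integer-valued on $\SS_n$ and lies in $V_2$. So $\binom hl\in\Lambda_{2l}$ for all $l\geq 0$. Now expand $\binom{y+h}j=\sum_i\binom yi\binom h{j-i}$.
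\end{proof}

\begin{lemma}\label{lem:product}
Let $X$ and $X'$ be disjoint subsets of $[n]$. If $x\in F^k\cap\ZZ\SS_X$ and $x'\in F^l\cap\ZZ\SS_{X'}$, then $xx'\in F^{k+l}$.
\end{lemma}

\begin{proof}
Let $|\alpha|<k+l$, and let $\gamma$ and $\gamma'$ be the restrictions of $\alpha$ to the parts of its domain in $X$ and $X'$. If $\alpha$ moves a letter outside $X\cup X'$, then $\langle xx',1_\alpha\rangle=0$. Otherwise $\langle xx',1_\alpha\rangle=\langle x,1_\gamma\rangle\langle x',1_{\gamma'}\rangle$. This vanishes since $|\gamma|<k$ or $|\gamma'|<l$.
\end{proof}

An \emph{FI-module} over $\ZZ$ is a functor from the category of finite sets and injections to abelian groups. Church, Ellenberg, Farb, and Nagpal~\cite[Theorem A]{CEFN} proved that every submodule of a finitely generated FI-module over $\ZZ$ is finitely generated.

\begin{lemma}\label{lem:support}
For every $k\geq0$ there is an integer $m_k$, independent of $n$, such that $O^k/O^{k+1}$ is generated by the images of the groups $O^k\cap\ZZ\SS_X$ with $|X|\leq m_k$.
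\end{lemma}

\begin{proof}
For a finite set $X$, let $U_k(X)$ be the free abelian group on the injections $\alpha$ from a subset of $X$ to $X$ that have no fixed point and satisfy $|\alpha|\leq k$. Each such $\alpha$ involves at most $2k$ letters, so $U_k$ is a finitely generated FI-module. The groups $\ZZ\SS_X$ also form an FI-module, in which an injection relabels a permutation and extends it by the identity. This operation preserves parity. The maps
\[
\Phi_k:\ZZ\SS_X\to U_k(X),\qquad x\mapsto\sum_\alpha\langle x,1_\alpha\rangle\,\alpha
\]
form a morphism of FI-modules, because the $\alpha$ have no fixed points.

The relation $1_{i\mapsto i}=1-\sum_{j\neq i}1_{i\mapsto j}$ shows that the functions $1_\alpha$ occurring here span $V_k$. Thus $\ker\Phi_k=F^{k+1}$ for every $k$. It follows that the groups $O^k$ form an FI-module and that $\Phi_k$ embeds $O^k/O^{k+1}$ in $U_k$. So $O^k/O^{k+1}$ is a finitely generated FI-module, which is the assertion.
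\end{proof}

\begin{lemma}\label{lem:sqrt}
Let $Q\in\ZZ[u]$. If the coefficients of $1,u,\ldots,u^r$ in $(1+u)^{1/2}Q(u)$ are integers, then $2^r$ divides $Q(0)$.
\end{lemma}

\begin{proof}
Choose $R\in\ZZ[u]$ with $R\equiv(1+u)^{1/2}Q$ modulo $u^{r+1}$. The polynomial $R(q^2-1)-qQ(q^2-1)$ vanishes to order at least $r+1$ at $q=1$, so it is divisible by $(q-1)^{r+1}$ in $\ZZ[q]$. Setting $q=-1$ shows that $2^{r+1}$ divides $R(0)+Q(0)=2Q(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We use induction on $t$. Choose $n_0(t)$ to be at least $n_0(k)$ for all $k<t$, and at least $m_k+2t+4$ for all $k\leq t$. Let $n\geq n_0(t)$, and put
\[
J:=\{x_-:x\in F^{t+1}\},\qquad J':=\{x\in O^0:\langle x,L_t\rangle\subseteq\ZZ\}.
\]
If $x\in F^{t+1}$ and $f\in L_t$, then $\langle x_-,f\rangle=-\langle x_+,f\rangle\in\ZZ$. Hence $O^{t+1}\subseteq J\subseteq J'$. Fix $0\leq k\leq t$ and let $r=\lfloor(t-k)/2\rfloor$. We claim that
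\begin{equation}\label{eq:lower}
2^rO^k\subseteq(J\cap O^k)+O^{k+1},
\end{equation}
\begin{equation}\label{eq:upper}
J'\cap O^k\subseteq2^rO^k+O^{k+1}.
\end{equation}

For (\ref{eq:lower}), Lemma~\ref{lem:support} allows us to consider only $x\in O^k\cap\ZZ\SS_X$ with $|X|\leq m_k$. The signed sum over the permutations of two given letters lies in $F^1$, and the signed sum over the permutations of three given letters lies in $F^2$. Let $y$ be a product of either $2r+2$ sums of the first kind or $r+1$ sums of the second kind, on disjoint sets of letters outside $X$. There is room for these since $4r+4\leq2t+4$. By Lemma~\ref{lem:product},
\[
xy\in F^{k+2r+2}\subseteq F^{t+1},\qquad\text{so}\qquad xy_+=(xy)_-\in J.
\]
Let $s$ be the sum of the coefficients of $y_+$. Then $y_+-s\cdot\mathrm{id}$ lies in $F^1$, so $xy_+\equiv sx$ modulo $O^{k+1}$ by Lemma~\ref{lem:product} again. The two choices of $y$ give $s=2^{2r+1}$ and $s=6^{r+1}/2$. Their greatest common divisor is $2^r$, and (\ref{eq:lower}) follows.

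The inclusion (\ref{eq:upper}) is trivial if $r=0$, so assume $k\leq t-2$. By induction $\Lambda_k^+=L_k$. Translating by a transposition and applying Lemma~\ref{lem:translate}, we see that $\Lambda_k^-$ is generated by the functions $\beta_i^-f$ with $f\in\Lambda_{k-2i}$. Take such $i$ and $f$, let $x\in J'\cap O^k$, and set
\[
a_l:=\langle x,\beta_l^-f\rangle\in\ZZ,\qquad l\geq0.
\]
If $l<i$, then $\beta_l^-f\in V_{k-1}$ and so $a_l=0$. Vandermonde's identity gives
\[
\sum_{j\geq0}\langle x,\beta_jf\rangle\,u^j=(1+u)^{1/2}\sum_{l\geq i}a_lu^l.
\]
For $j\leq i+r$ we have $\beta_jf\in L_t$, so the coefficient of $u^j$ is an integer. Lemma~\ref{lem:sqrt}, applied to $Q=a_i+a_{i+1}u+\cdots+a_{i+r}u^r$, shows that $2^r$ divides $a_i$. Therefore $\langle x,\Lambda_k^-\rangle\subseteq2^r\ZZ$. Now $O^0/O^{k+1}$ is the group of functionals on $V_k$ generated by evaluations at odd permutations, so it is the lattice dual to $\Lambda_k^-$. Hence $x\equiv2^rx'$ modulo $O^{k+1}$ for some $x'\in O^0$. Since $2^rx'\in O^k$, also $x'\in O^k$. This proves (\ref{eq:upper}).

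By (\ref{eq:lower}) and (\ref{eq:upper}), both $J\cap O^k$ and $J'\cap O^k$ have image $2^r(O^k/O^{k+1})$ in $O^k/O^{k+1}$. The latter group is free of rank $d_k-d_{k-1}$, where $d_{-1}=0$. Since $O^{t+1}\subseteq J\subseteq J'$, we conclude that $J=J'$ and
\begin{equation}\label{eq:index}
\log_2[O^0:J]=\sum_{k=0}^t\left\lfloor\frac{t-k}2\right\rfloor(d_k-d_{k-1})=e.
\end{equation}

Finally, the lattice dual to $\Lambda_t$ is $\ZZ\SS_n/F^{t+1}$, and the lattice dual to $\Lambda_t^+$ is the image of $\ZZ\Alt_n$ in it. The quotient of the first by the second is $O^0/J$, so (\ref{eq:index}) gives the index. Since $L_t\supseteq\Lambda_t$, any functional that is integral on $L_t$ is represented by some $x\in\ZZ\SS_n$. Then $x_-\in J'=J$, so $x\in\ZZ\Alt_n+F^{t+1}$, and the functional is integral on $\Lambda_t^+$. Thus $L_t$ and $\Lambda_t^+$ have the same dual lattice, and they are equal.
\end{proof}

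\subsection{Divisibility and enumeration}
The product in (\ref{eq:b}) is the average of $q^{\inv}=(1+u)^{\inv/2}$ over $\SS_m$, so $b_j(m)$ is the average of $\beta_j$ over $\SS_m$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $0\leq j\leq t/2$, let $\alpha_j$ be the identity map on the last $t-2j$ letters of $[n]$, and let $h_j:=\beta_j1_{\alpha_j}\in V_t$. Averaging over $\SS_n$ gives
\[
\EE\,h_j=\frac{b_j(n-t+2j)}{(n)_{t-2j}}=\frac{(n-t+2j)_{2j}\,b_j(n-t+2j)}{(n)_t}.
\]
In particular $\EE\,h_0=1/(n)_t$. So the numbers $N\cdot\EE\,h_j$ are all integers if and only if $a(n,t)\,(n)_t$ divides $N$. Each $h_j$ is integer-valued on $\Alt_n$, and this proves (i).

Now let $n\geq n_0(t)$, and let $V$ be the restriction of $V_t$ to $B=\Alt_n$. By (\ref{eq:half}), the $V$-uniform sets are the $t$-wise uniform sets contained in $\Alt_n$. If $|\alpha|=t-2j$, then $1_\alpha(g)=1_{\alpha_j}(\sigma g\tau)$ for some $\sigma,\tau\in\SS_n$. We may take $\sigma\tau$ even, since $\sigma$ can be replaced by $s_1\sigma$. By Lemma~\ref{lem:translate}, the corresponding translate of $h_j$ is congruent to $\beta_j1_\alpha$ modulo $\sum_{i<j}\beta_i\Lambda_{t-2i}$. Induction on $j$ shows that such translates of the $h_j$ generate $L_t=\Lambda_t^+$. Translation preserves averages, so
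\[
c(V)=a(n,t)\,(n)_t.
\]
By (\ref{eq:half}), Proposition~\ref{prop:disc}, and Theorem~\ref{thm:lattice},
\[
\disc(V\cap\ZZ^B)=2^{-d}\,4^{-e}\,D_t.
\]

It remains to find short vectors spanning $V^\perp$. Let $I=V_t^\perp\subseteq\QQ\SS_n$, and let $I'$ be its image under the automorphism $g\mapsto\sgn(g)g$. Then $V^\perp=I\cap\QQ\Alt_n$, and this is the set of even parts of elements of $I\cap I'$. Since $\QQ\SS_n$ is semisimple, $I\cap I'=II'$. By Lemma~\ref{lem:perp}, $II'$ is spanned by integer vectors of $\ell_1$-norm at most $((t+2)!)^2$, and taking even parts does not increase this norm. Theorem~\ref{thm:KLP} with $K=((t+2)!)^2$ now gives (ii).
\end{proof}

\begin{corollary}\label{cor:a}
(i) If $n\geq n_0(t)$, then $a(n,t)$ is a power of $2$.

\noindent(ii) If $t\in\{2,3\}$, then $a(n,t)=2$ for $n-t\equiv0,1\pmod4$, and $a(n,t)=1$ otherwise.

\noindent(iii) If $k\geq1$, $t\geq2^{k+1}-2$, and $n-t\equiv0,1\pmod{2^{k+1}}$, then $2^k$ divides $a(n,t)$.
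\end{corollary}

\begin{proof}
Part (i) holds because $\Lambda_t^+/\Lambda_t$ is a $2$-group and $c(V_t)=(n)_t$. For (ii), put $m=n-t+2$. Since $b_1(m)=m(m-1)/8$, the number $a(n,t)$ is the denominator of $m^2(m-1)^2/8$.

For (iii), put $u=4v$ in (\ref{eq:b}), and let $z=(1+q)/2\in1+v\ZZ[[v]]$. We compute with power series in $v$ over the $2$-adic integers. Since $q\equiv1\pmod2$, each factor of (\ref{eq:b}) with $i$ odd is congruent to $1$ modulo $2$. The factor with $i=2h$ is
\[
z\cdot\frac{(1+4v)^h-1}{4vh}=z\sum_{l\geq0}\binom{h-1}l\frac{(4v)^l}{l+1}\equiv z\pmod2.
\]
Thus $4^jb_j(m)$ is congruent modulo $2$ to the coefficient of $v^j$ in $z^M$, where $M=\lfloor m/2\rfloor$.

Take $j=2^k-1$ and $m=n-t+2j$, so that $M\equiv-1\pmod{2^k}$. Since $z^{2^k}\equiv1$ modulo $(2,v^{2^k})$, we may replace $z^M$ by $z^{-1}$. The coefficient of $v^j$ in $z^{-1}$ is the $j$th Catalan number up to sign, and this is odd for $j=2^k-1$. So $b_j(m)$ has $2$-adic valuation $-2j$. On the other hand, $(m)_{2j}$ is an odd multiple of $2^jj!\binom Mj$. Here $\binom Mj$ is odd and $j!$ has valuation $j-k$. Hence $(m)_{2j}\,b_j(m)$ has valuation $-k$.
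\end{proof}

\begin{remark}
(i) For $t=2$, Theorem~\ref{thm:A}(i) and Corollary~\ref{cor:a}(ii) recover the theorem of M\"uller and Nagy. Theorem~\ref{thm:lattice} shows that for large $n\equiv0,1\pmod4$ the linear equations for a sharply $2$-transitive subset of $\Alt_n$ do have an integer solution.

\noindent(ii) The Mathieu group $M_{12}\subseteq\Alt_{12}$ is sharply $5$-transitive, so $a(12,5)$ must equal $1$. Indeed $(9)_2\,b_1(9)=648$ and $(11)_4\,b_2(11)=7920\cdot\frac{1485}{16}=735075$.
\end{remark}

\section{Further questions}\label{sec:Q}

\subsection{The stable range}
The only ineffective step above is Lemma~\ref{lem:support}. Can $n_0(t)$ be taken linear in $t$? Explicit generators for the groups $O^k/O^{k+1}$ would give an explicit bound.

\subsection{Smaller sizes}
For fixed $t$, the threshold in Theorem~\ref{thm:S} is $n^{12t}$ up to a constant and logarithmic factors, while the number $d_t$ of independent constraints has order $n^{2t}$. Does the same asymptotic formula hold when $N$ is a much smaller power of $d_t$?

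\subsection{Other groups}
One may ask for the same two invariants for $GL_n(\mathbb F_q)$ acting on subspaces or on tuples of independent vectors. The case of $\Alt_n$ shows that the indicator functions of cosets of stabilizers need not generate the relevant lattice. For which of these actions do they generate it?

\end{document}
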